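# De Branges–Rovnyak and Dirichlet spaces: equality without the corona hypothesis, inclusions, and finite rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellavita, Dellepiane and Luo characterized the equality $\mathcal H(b)=\mathcal D(\mu)$ by a corona condition together with a potential estimate. We show that the corona hypothesis can be dispensed with: the spaces coincide as soon as their norms are comparable on Cauchy kernels. We also characterize equality for de Branges–Rovnyak spaces of every finite rank, and show that the kernel test fails in rank two. We characterize each of the two inclusions separately, for all finite-rank symbols and all measures on the closed disc. Finally, we give a real-variable description of the measures for which $\mathcal D(\mu)$ is a de Branges–Rovnyak space of finite rank, and prove that rank one then always suffices.

## 1. Introduction

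### Setting

Let $m$ and $dA$ be normalized length on $\mathbb T$ and normalized area on $\mathbb D$. We write $\|\cdot\|$ for scalar or vector $H^2$ and $L^2$ norms, and $|\cdot|$ for the Euclidean norm of a vector.

Throughout, $\mu$ is a nonzero finite positive Borel measure on $\overline{\mathbb D}$. Put
$$Q_\xi f=\frac{f-f(\xi)}{z-\xi},\qquad D_\mu(f)=\int\|Q_\xi f\|^2\,d\mu(\xi),\qquad \|f\|_\mu^2=\|f\|^2+D_\mu(f).$$
For $\xi\in\mathbb T$, $f(\xi)$ is the nontangential limit, and $\|Q_\xi f\|=\infty$ if this limit does not exist. The Dirichlet space $\mathcal D(\mu)$ consists of the $f\in H^2$ with $D_\mu(f)<\infty$. Measures on $\mathbb T$ give the harmonically weighted spaces. Nothing is lost by excluding $\mu=0$, since $H^2=\mathcal D(\delta_0)$.

The potential of $\mu$ is
$$V(z)=\int\frac{d\mu(\xi)}{|1-\bar\xi z|^2}\in(0,\infty],\qquad z\in\overline{\mathbb D}.$$
We have $V\ge\mu(\overline{\mathbb D})/4$, and $V\asymp1+V\asymp1+|z|^2V$ on $\mathbb D$.

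Let $B=(b_1,\dots,b_n)$ be an analytic row with $|B|\le1$ on $\mathbb D$. The space $\mathcal H[B]$, with norm $\|\cdot\|_B$, has reproducing kernel $(1-B(z)B(w)^*)/(1-z\bar w)$. For $n=1$ it is the classical space $\mathcal H(b)$.

Call $B$ *non-extreme* if $\log(1-|B|^2)\in L^1(\mathbb T)$. In that case there are an outer function $a$ and an outer $n\times n$ matrix function $\mathbf A$ such that
$$|a|^2+|B|^2=1,\qquad \mathbf A^*\mathbf A+B^*B=I\qquad\text{a.e. on }\mathbb T.$$
We set $\Phi=B\mathbf A^{-1}$. For $n=1$ this is $b/a$.

Equalities and inclusions of spaces are meant as sets. The corresponding norm inequalities follow from the closed graph theorem.

### Previous results

The isometric problem was treated by Sarason [Sa2] and Chevrot–Guillot–Ransford [CGR], and in finite rank in [LGR, LR]. By comparing the norms of the Cauchy kernels $c_w=(1-\bar wz)^{-1}$, Costara and Ransford [CR, Theorem 3.3] found the necessary condition
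$$1+|b/a|^2\asymp V\quad\text{on }\mathbb D\tag{1.1}$$
for $\mathcal H(b)=\mathcal D(\mu)$. Equality was characterized for rational symbols in [CR], for finitely supported measures in [DPT], and for $b=(1+u)/2$ with $u$ a one-component inner function in [BDHM].

The best previous result is due to Bellavita, Dellepiane and Luo [BDL, Theorem 1.3] for measures on $\mathbb T$. Luo [Lu2] extended it to measures on $\overline{\mathbb D}$:

> $\mathcal H(b)=\mathcal D(\mu)$ if and only if $b$ is non-extreme, $\inf_{\mathbb D}(|a|+|b|)>0$, and $|a|^2V\asymp1$ on $\mathbb D$.

To our knowledge, the separate inclusions have been characterized only in special cases. These include finitely supported measures [BD, DPT], the symbols considered in [BDHM], and the inclusion of the classical Dirichlet space and related radially weighted spaces in $\mathcal H(b)$ [MS].

### New results

**Theorem 1 (equality).** *For every finite $n$, the following are equivalent.*

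* (i) $\mathcal H[B]=\mathcal D(\mu)$.
* (ii) *$B$ is non-extreme and $1+|\Phi|^2\asymp V\asymp|a|^{-2}$ on $\mathbb D$.*

*For $n=1$, they are also equivalent to:*

* (iii) *$B$ is non-extreme and $1+|\Phi|^2\asymp V$ on $\mathbb D$.*

*For $n=2$, (iii) does not imply (i), even for measures on $\mathbb T$.*

For $n=1$, (i)⇔(ii) is the theorem of [BDL, Lu2]. It requires each of $|a|^2+|b|^2$ and $|a|^2V$ to be comparable to $1$. By (iii), they need only be comparable to each other. Thus the Costara–Ransford condition (1.1) is sufficient on its own.

**Theorem 2 (first inclusion).** *$\mathcal H[B]\subseteq\mathcal D(\mu)$ if and only if*
$$(1-|B|^2)V\in L^\infty(\mathbb T)\tag{1.2}$$
*(with $0\cdot\infty=0$) and*
$$\sup_{w\in\mathbb D}\,(1-|w|^2)D_\mu(Q_wb_j)<\infty,\qquad j=1,\dots,n.\tag{1.3}$$
*For a scalar symbol $b$, extreme or not, and any fixed $\varepsilon\in(0,1)$,*
$$\mathcal H(b)\subseteq\mathcal D(\mu)\iff (1-|b|^2)V\in L^\infty(\mathbb T)\ \text{ and }\ V\text{ is bounded on }\{z\in\mathbb D:|b(z)|<\varepsilon\}.\tag{1.4}$$

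In particular, a model space $H^2\ominus uH^2$ lies in $\mathcal D(\mu)$ exactly when $V$ is bounded on $\{|u|<\varepsilon\}$. The necessity of the sublevel condition was known [BDL, Lu2].

**Theorem 3 (reverse inclusion).** *$\mathcal D(\mu)\subseteq\mathcal H[B]$ if and only if $B$ is non-extreme, $|\Phi|^2\lesssim V$ on $\mathbb D$, and $|\Phi'|^2V^{-1}(1-|z|^2)\,dA$ is a Carleson measure.*

For an arc $I$ with midpoint $\zeta_I$ and $m(I)\le1/2$, put $z_I=(1-m(I))\zeta_I$.

**Theorem 4 (which measures occur).** *The following are equivalent.*

* (i) *$\mathcal D(\mu)=\mathcal H[B]$ for some finite row $B$.*
* (ii) *$\mathcal D(\mu)=\mathcal H(b)$ for some scalar $b$.*
* (iii) *There are $K,\eta>0$ such that, for all arcs $I$ with $m(I)\le 1/2$,*
$$m\{\zeta\in I:V(\zeta)\le KV(z_I)\}\ge\eta\,m(I).$$

*In that case one can take for $b$ the outer function with $|b|^2=V/(1+V)$ on $\mathbb T$.*

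If infinite rows are allowed, every $\mathcal D(\mu)$ is a space $\mathcal H[B]$ [AM, LGR]. So finiteness in (i) is essential.

Call $E\subseteq\mathbb T$ *porous* if, for some $c>0$, every arc $I$ with $m(I)\le1/2$ contains an arc $J$ disjoint from $E$ with $m(J)\ge c\,m(I)$.

**Corollary 5.** *Let $E\subseteq\mathbb T$ be closed and nonempty.*

* (a) *$\mathcal D(\mu)$ is a space $\mathcal H(b)$ for every $\mu$ supported in $E$ if and only if $E$ is porous.*
* (b) *There is always a measure with support exactly $E$ for which $\mathcal D(\mu)$ is a space $\mathcal H(b)$. This includes $E=\mathbb T$.*

Part (a) covers the Ahlfors–David regular measures treated in [BDL, Section 6], whose supports are porous.

Several ideas are borrowed. The implication (ii)⇒(i) of Theorem 1 uses the corona argument of [BDL]. The proof of (1.4) adapts Wolff's method for the corona theorem [Ga, Chapter VIII]. The proof of Theorem 3 combines the multiplier viewpoint of [MS] with the Cauchy duality for $\mathcal D(\mu)$ of [Lu1]; we prove the estimates that we need.

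## 2. Preliminaries

### 2.1. Green potentials

Write $\Delta=\partial\bar\partial$, let $P[\cdot]$ denote the Poisson integral, and put
$$G(z,w)=\log\Big|\frac{1-\bar wz}{z-w}\Big|^2,\qquad\lambda(z)=G(z,0),\qquad\mathcal Gq(w)=\int_{\mathbb D}q(z)G(z,w)\,dA(z).$$

We use Carleson's embedding theorem [Ga]. It says that $\int|h|^2d\nu\lesssim\|h\|^2$ on $H^2$ if and only if this holds for the kernels $c_w$, and if and only if $\nu\{r\zeta:\zeta\in I,\ 1-m(I)\le r<1\}\lesssim m(I)$ for all arcs $I$. The constants are comparable. Summing over coordinates extends the embedding to $H^2(\ell^2)$.

We also use the Littlewood–Paley identity
$$\langle f,g\rangle=f(0)\overline{g(0)}+\int f'\,\overline{g'}\,\lambda\,dA.$$

**Lemma 6.** *Let $q,q_1\ge0$ be continuous on $\mathbb D$, and let $u\in C^2(\mathbb D)$ be real.*

* (a) *If $q\le\Delta u+q_1$, then $\mathcal Gq\le2\sup|u|+\mathcal Gq_1$.*
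* (b) *If $\Delta u\ge0$ and $u(s\,\cdot)\to u^*$ in $L^1(\mathbb T)$ as $s\to1$, then $P[u^*]-u=\mathcal G(\Delta u)$.*
* (c) *If $q\lesssim(1-|z|)^{-2}$ and $q\,(1-|z|^2)\,dA$ is a Carleson measure, then $\mathcal Gq$ is bounded.*
* (d) *If $\mathcal Gq\le M$ and $H=hg$ with $h\in H^2$, $g\in H^2(\ell^2)$, then, with absolute constants,*
$$\int q|H|\lambda\,dA\lesssim M\|h\|\|g\|,\qquad\int q^{1/2}|H'|\lambda\,dA\lesssim M^{1/2}\|h\|\|g\|.$$

*Proof.* For $|w|<s<1$, Green's formula reads
$$P[u(s\,\cdot)](w/s)-u(w)=\int_{|z|<s}\Delta u(z)\,G(z/s,w/s)\,dA(z).\tag{2.1}$$
The kernels increase to $G(z,w)$ as $s\uparrow1$. This gives (a) and (b).

Let $\rho=|z-w|/|1-\bar wz|$. Then
$$G(z,w)\ge1-\rho^2=\frac{(1-|z|^2)(1-|w|^2)}{|1-\bar wz|^2},$$
and the two sides are comparable where $\rho\ge1/2$. By Möbius invariance, $\int_{\rho<1/2}G(z,w)(1-|z|^2)^{-2}dA(z)$ is a finite constant. This gives (c).

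In (d), the same inequality shows that $q\,(1-|z|^2)\,dA$ has Carleson constant $\lesssim M$. The measure $q\lambda\,dA$ is comparable to it on $|z|\ge1/2$ and has total mass $\mathcal Gq(0)\le M$. Hence $q\lambda\,dA$ also has Carleson constant $\lesssim M$. Now use Cauchy–Schwarz, the formula $H'=h'g+hg'$, and the Littlewood–Paley identity. ∎

### 2.2. The potential $V$

Since $|1-\bar\xi w|\le|1-\bar\xi z|+|z-w|$ and $|1-\bar\xi z|\ge1-|z|$, we have
$$V(z)\le\Big(1+\frac{|z-w|}{1-|z|}\Big)^2V(w),\qquad z\in\mathbb D,\ w\in\overline{\mathbb D}.\tag{2.2}$$
In particular $V(rw)\le4V(w)$ for $0\le r<1$.

Put $Y(z)=\int|1-\bar\xi z|^{-4}d\mu(\xi)$. Differentiation under the integral and Cauchy–Schwarz give
$$|\partial V|^2\le V\Delta V,\qquad\Delta V\le Y\le\frac V{(1-|z|)^2},\qquad0\le\Delta\log V\le\frac YV.\tag{2.3}$$

The following radial monotonicity is the key to removing the corona hypothesis. For $\zeta\in\mathbb T$,
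$$\frac d{dr}\,\frac r{|1-r\bar\xi\zeta|^2}=\frac{1-r^2|\xi|^2}{|1-r\bar\xi\zeta|^4},\qquad\text{so}\qquad\frac d{dr}\big(rV(r\zeta)\big)\ge(1-r^2)Y(r\zeta).$$
By monotone convergence, $V(r\zeta)\to V(\zeta)$ as $r\to1$. Divide the last inequality by $(rV)^2$ or by $rV$ and integrate. For $1/2\le s<1$ we get
$$\int_s^1\frac Y{V^2}(r\zeta)\,(1-r^2)\,dr\le\frac1{sV(s\zeta)}\le\frac8{\mu(\overline{\mathbb D})},\tag{2.4}$$
$$\int_s^1\frac YV(r\zeta)\,(1-r^2)\,dr\le\log\frac{2V(\zeta)}{V(s\zeta)}.\tag{2.5}$$

### 2.3. The norm of $\mathcal D(\mu)$

We use two results of Richter, Richter–Sundberg and Aleman [Ri, RS, Al]. First, polynomials are dense in $\mathcal D(\mu)$. Second, $\|Q_\xi f\|^2=\int|f'|^2U_\xi\,dA$, where
$$U_\xi(z)=\frac{G(z,\xi)}{1-|\xi|^2}\quad(\xi\in\mathbb D),\qquad U_\xi(z)=\frac{1-|z|^2}{|1-\bar\xi z|^2}\quad(\xi\in\mathbb T).$$
The lower bound for $G$ used above therefore gives
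$$\int|f'|^2\,V\,(1-|z|^2)\,dA\le D_\mu(f).\tag{2.6}$$

Let $S^*$ be the backward shift. For $\psi$ analytic on $\mathbb D$ and a polynomial $p$, define the finite sums
$$T_\psi^*p=\sum_k\overline{\hat\psi(k)}S^{*k}p,\qquad\langle p,\psi\rangle=\sum_k\hat p(k)\overline{\hat\psi(k)}.$$
Then $T^*_{\phi\psi}=T_\phi^*T_\psi^*$ and $\langle T_\psi^*p,h\rangle=\langle p,\psi h\rangle$. For a row $X=(x_k)$, let $T_X^*p$ be the column $(T_{x_k}^*p)_k$. For bounded symbols these agree with the adjoints of the multiplication operators $T_\psi$ and $T_X$.

As in [BDL], take an orthonormal basis $(e_k)$ of $L^2(\mu)$. For $0<r\le1$ define the $\ell^2$-valued row
$$\Psi_r(z)=\Big(\int\frac{z\,e_k(\xi)}{1-r\bar\xi z}\,d\mu(\xi)\Big)_k.$$
Since $Q_{r\xi}=\sum_{j\ge0}(r\xi)^jS^{*(j+1)}$, the $k$th entry of $T_{\Psi_r}^*f$ is $\int\overline{e_k(\xi)}\,Q_{r\xi}f\,d\mu(\xi)$. Parseval's identity gives
$$|\Psi_r(z)|^2=|z|^2V(rz),\qquad\|T_{\Psi_r}^*f\|^2=\int\|Q_{r\xi}f\|^2d\mu(\xi).\tag{2.7}$$
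Here $f$ is any $H^2$ function if $r<1$, and a polynomial if $r=1$.

We also have
$$D_\mu(f)\le\sup_{r<1}\|T_{\Psi_r}^*f\|^2\le4D_\mu(f),\qquad f\in H^2.\tag{2.8}$$
The first inequality is Fatou's lemma, since $U_{r\xi}\to U_\xi$ pointwise. For the second, if $Q_\xi f\in H^2$, then
$$S^*f=(I-\xi S^*)Q_\xi f.\tag{2.9}$$
Hence $Q_{r\xi}f=T_\psi^*Q_\xi f$ with $\psi=(1-\bar\xi z)/(1-r\bar\xi z)$, and $|\psi|\le2$.

Identity (2.9) also shows that $\|f\|_\mu^2\asymp|f(0)|^2+D_\mu(f)$.

### 2.4. The norm of $\mathcal H[B]$

By the Wiener–Masani theorem [WM], a bounded nonnegative matrix function $W$ on $\mathbb T$ with $\log\det W\in L^1$ factors as $W=\mathbf A^*\mathbf A$. Here $\mathbf A$ is bounded and analytic with outer determinant, and is unique up to a constant unitary left factor. By transposition, there is also such a factorization in the opposite order.

Let $B$ be non-extreme. Taking $W=I-B^*B$, whose determinant is $1-|B|^2$, gives the function $\mathbf A$ of the introduction. Its determinant is a unimodular multiple of $a$, so $a\Phi$ is bounded. On $\mathbb T$ we have $|\Phi|^2=B(I-B^*B)^{-1}B^*=|B|^2/(1-|B|^2)$. Therefore
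$$|a|^2(1+|\Phi|^2)=1\ \text{ a.e. on }\mathbb T,\qquad|a|^2(1+|\Phi|^2)\le1\ \text{ on }\mathbb D.\tag{2.10}$$

The next lemma is known [Sa1, AM, GRS]. We recall its proof.

**Lemma 7.** *If $B$ is non-extreme, the polynomials form a dense subset of $\mathcal H[B]$, and*
$$\|p\|_B^2=\|p\|^2+\|T_\Phi^*p\|^2,\qquad\|c_w\|_B^2=\frac{1+|\Phi(w)|^2}{1-|w|^2}.$$

*Proof.* We have $I-T_B^*T_B=T_{\mathbf A}^*T_{\mathbf A}$, and $T_{\mathbf A}^*$ is injective. By [Sa1, (I-8)], a function $f\in H^2$ lies in $\mathcal H[B]$ exactly when $T_B^*f=T_{\mathbf A}^*f^+$ for some $f^+\in H^2(\mathbb C^n)$. In that case $\|f\|_B^2=\|f\|^2+\|f^+\|^2$. Since $B=\Phi\mathbf A$, we have $p^+=T_\Phi^*p$ and $c_w^+=\Phi(w)^*c_w$. This gives the two formulas.

If $f$ is orthogonal in $\mathcal H[B]$ to all polynomials, then $f+\Phi f^+=0$. The vector $h=\mathbf A^{-1}f^+$ has entries in the Smirnov class, and $|h|^2=|f^+|^2+|f|^2$ on $\mathbb T$. Hence $h\in H^2(\mathbb C^n)$, and
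$$h=T_{\mathbf A}^*\mathbf Ah+T_B^*Bh=T_{\mathbf A}^*f^+-T_B^*f=0.$$
So $f=0$. ∎

For arbitrary $B$, put $\delta=(1-|B|^2)^{1/2}$ on $\mathbb T$. Let $H^2_-=L^2\ominus H^2$, and let $P_+$ and $P_-$ be the projections onto $H^2$ and $H^2_-$. Define
$$R:H^2\to L^2\oplus H^2_-(\mathbb C^n),\qquad Rf=\big(\delta f,\;P_-(B^*f)\big).$$
Then $R^*R=I-T_BT_B^*$. Consequently $\mathcal H[B]$ is the range of $R^*$ with the range norm, where $R^*(u,v)=P_+(\delta u+Bv)$.

**Lemma 8.** *If $\mathcal H[B]$ contains all polynomials, then $B$ is non-extreme.*

*Proof.* The linear space $\mathcal L=\delta L^2+BH^2_-(\mathbb C^n)$ contains $H^2_-$, because $g=\delta(\delta g)+B(B^*g)$. Hence $\mathcal H[B]=P_+\mathcal L\subseteq\mathcal L$. Apply this to $z^k$ and multiply by $\bar z^k$. We obtain
$$1=\delta u_k+Bv_k,\qquad u_k\in L^2,\quad v_k\in\bar z^kH^2_-(\mathbb C^n),\quad k\ge0.$$

Let $\mathcal K$ be the field of complex conjugates of boundary values of quotients of $H^\infty$ functions. We claim that $(1,0)\in\mathcal K^{1+n}$ lies in the $\mathcal K$-span of the vectors $(1,v_k)$. Otherwise some $\mathcal K$-linear functional equals $1$ at $(1,0)$ and vanishes at all $(1,v_k)$. That is, $1+\alpha v_k=0$ for a fixed row $\alpha\in\mathcal K^n$ and all $k$. Conjugating gives $1+\bar\alpha\bar v_k=0$, an identity between meromorphic functions on $\mathbb D$. This is impossible for large $k$, since $\bar v_k$ vanishes to order greater than $k$ at $0$.

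Thus there are finitely many $\gamma_k\in\mathcal K$ with $\sum\gamma_k=1$ and $\sum\gamma_kv_k=0$. It follows that $1=\delta\sum\gamma_ku_k$. Since $\log^+|\gamma_k|$ and $\log^+|u_k|$ are integrable, so is the nonnegative function $\log(1/\delta)$. ∎

## 3. Proof of Theorem 3

By Lemma 8 we may assume that $B$ is non-extreme. By Lemma 7 and the density of polynomials in $\mathcal D(\mu)$, the inclusion holds if and only if $\|T_\phi^*p\|\lesssim\|p\|_\mu$ for each entry $\phi$ of $\Phi$. Equivalently,
$$|\langle p,\phi h\rangle|\lesssim\|h\|\,\big(|p(0)|^2+D_\mu(p)\big)^{1/2}\tag{3.1}$$
for all polynomials $p$ and all $h\in H^2$.

Put $\omega=(1-|z|^2)/V$. If $|\phi|^2\lesssim V$, then $\int|\phi h'|^2\omega\,dA\lesssim\|h\|^2$. In that case $|\phi'|^2\omega\,dA$ is a Carleson measure if and only if
$$\int|(\phi h)'|^2\omega\,dA\lesssim\|h\|^2,\qquad h\in H^2.\tag{3.2}$$
Since $\Phi$ has finitely many entries, it suffices to show that (3.1) holds if and only if both $|\phi|^2\lesssim V$ and (3.2) hold.

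*Sufficiency.* For analytic $F$ we have $\int|F|\lambda\,dA\lesssim\int|F|(1-|z|^2)\,dA$, because the right side controls $\sup_{|z|\le1/2}|F|$. Apply this to $F=p'(\phi h)'$. The Littlewood–Paley identity, Cauchy–Schwarz and (2.6) give
$$|\langle p,\phi h\rangle|\lesssim|p(0)\phi(0)h(0)|+D_\mu(p)^{1/2}\Big(\int|(\phi h)'|^2\omega\,dA\Big)^{1/2}.$$
So (3.2) implies (3.1).

*Necessity.* Assume (3.1) and fix $h$. Identify $p$ with $(p(0),(Q_\xi p)_\xi)\in\mathbb C\oplus L^2(\mu;H^2)$. By the Riesz representation theorem, there are $\gamma\in\mathbb C$ and $(g_\xi)\in L^2(\mu;H^2)$ with
$$\langle p,\phi h\rangle=p(0)\bar\gamma+\int\langle Q_\xi p,g_\xi\rangle\,d\mu(\xi),\qquad|\gamma|^2+\int\|g_\xi\|^2d\mu(\xi)\lesssim\|h\|^2.$$
Testing on monomials yields
$$\phi(z)h(z)=\gamma+\int\frac{z\,g_\xi(z)}{1-\bar\xi z}\,d\mu(\xi).\tag{3.3}$$
By Cauchy–Schwarz, $|\phi(z)h(z)|^2\lesssim V(z)\|h\|^2/(1-|z|^2)$. Taking $h=c_z$ gives $|\phi|^2\lesssim V$.

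Differentiating (3.3) and using Cauchy–Schwarz again, we get
$$\frac{|(\phi h)'(z)|^2}{V(z)}\le2\int\Big(|g_\xi'(z)|^2+\frac{|g_\xi(z)|^2}{|1-\bar\xi z|^2}\Big)d\mu(\xi).$$
The measures $(1-|z|^2)|1-\bar\xi z|^{-2}dA(z)$ are Carleson measures uniformly in $\xi\in\overline{\mathbb D}$, because their densities have mean at most $1$ on every circle $|z|=r$. Multiplying the last inequality by $1-|z|^2$ and integrating therefore gives (3.2). ∎

## 4. Proof of Theorem 1

### 4.1. (ii) implies (i)

Let $X$ be an analytic $\ell^2$-valued row with $|aX|\asymp1$ on $\mathbb D$. By Rosenblum's corona theorem [Ro], there is a column $Z\in H^\infty(\ell^2)$ with $aXZ=1$. Thus $T_{aX}^*$ is bounded and bounded below. For polynomials $p$,
$$\|T_X^*p\|=\|T_{aX}^*T_{1/a}^*p\|\asymp\|T_{1/a}^*p\|.$$
Under (ii), this applies both to $X=(1,\Phi)$ and to $X=(1,\Psi_1)$. By Lemma 7 and (2.7), $\|p\|_B\asymp\|p\|_\mu$. Polynomials are dense in both spaces, so the spaces coincide.

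### 4.2. A formula for the corona defect

Let $B$ be non-extreme, and put $u=\log\big(|a|^2(1+|\Phi|^2)\big)$. By (2.10), $\log|a|^2\le u\le0$, and $u$ has radial limit $0$ almost everywhere. Since $a$ is outer, $\log|a(s\,\cdot)|$ converges in $L^1$. So the functions $u(s\,\cdot)$ are uniformly integrable, and they tend to $0$ in $L^1$. Lemma 6(b) gives
$$|a|^2(1+|\Phi|^2)=e^{-\mathcal G\kappa},\qquad\kappa=\Delta u=\frac{(1+|\Phi|^2)|\Phi'|^2-|\langle\Phi',\Phi\rangle|^2}{(1+|\Phi|^2)^2}\ge0.\tag{4.1}$$
Hence (ii) follows from (iii) whenever $\mathcal G\kappa$ is bounded.

### 4.3. (i) implies (ii)

By Lemma 8, $B$ is non-extreme. Since $Q_\xi c_w=\bar w(1-\bar w\xi)^{-1}c_w$, we have
$$\|c_w\|_\mu^2=\frac{1+|w|^2V(w)}{1-|w|^2}.$$
Comparison with Lemma 7 gives (iii). Therefore
$$\kappa\le\frac{|\Phi'|^2}{1+|\Phi|^2}\lesssim\frac{|\Phi'|^2}V.$$
By Theorem 3, $\kappa\,(1-|z|^2)\,dA$ is a Carleson measure.

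By (2.2), $|\Phi|^2\lesssim V(z)$ on the disc with centre $z$ and radius $(1-|z|)/2$. Cauchy's estimate then gives $\kappa\lesssim(1-|z|)^{-2}$. So $\mathcal G\kappa$ is bounded by Lemma 6(c), and (ii) follows.

### 4.4. (iii) implies (ii) when $n=1$

Write $\phi=b/a$. In the scalar case there is a cancellation in (4.1), which gains a factor $1/V$:
$$\kappa=\frac{|\phi'|^2}{(1+|\phi|^2)^2}\asymp\frac{|\phi'|^2}{V^2}.$$
The function $v=|\phi|^2/V^2$ is bounded, since $|\phi|^2\lesssim V$ and $V$ is bounded below. We compute
$$\Delta v=\frac{|\phi'|^2}{V^2}-\frac{4\operatorname{Re}(\phi'\bar\phi\,\bar\partial V)}{V^3}+\frac{6|\phi|^2|\partial V|^2}{V^4}-\frac{2|\phi|^2\Delta V}{V^3}.$$
Apply $4xy\le\frac23x^2+6y^2$ with $x=|\phi'|/V$ and $y=|\phi||\partial V|/V^2$. Using $\Delta V\le Y$ and $|\phi|^2\lesssim V$, we get
$$\frac{|\phi'|^2}{V^2}\le3\Delta v+C\,\frac Y{V^2}.\tag{4.2}$$

Integrating (2.4) over arcs shows that $YV^{-2}(1-|z|^2)\,dA$ is a Carleson measure. By (2.3), $YV^{-2}\lesssim(1-|z|)^{-2}$. So $\mathcal G(YV^{-2})$ is bounded by Lemma 6(c). Now (4.2) and Lemma 6(a) show that $\mathcal G\kappa$ is bounded, which proves (ii). The converse implication is trivial.

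### 4.5. The kernel test fails for $n=2$

Let $\vartheta(z)=\exp\big(-\frac{1+z}{1-z}\big)$. Let $\mu$ be its Clark measure on $\mathbb T$, defined by
$$(1-|z|^2)V(z)=\frac{1-|\vartheta(z)|^2}{|1-\vartheta(z)|^2}.$$
With $y=(1-|z|^2)/|1-z|^2$ we have
$$1-|\vartheta|^2=1-e^{-2y}\asymp\frac y{1+y}=\frac{1-|z|^2}{2(1-\operatorname{Re}z)}.$$
Hence
$$V(z)\asymp\frac1{(1-\operatorname{Re}z)\,|1-\vartheta(z)|^2}.\tag{4.3}$$

By [AD] (see also [GPR]), there are analytic functions $f_1,f_2$ on $\mathbb D$ with $|f_1(w)|^2+|f_2(w)|^2\asymp(1-|w|^2)^{-1}$. Put $\tau(z)=(1+z)/2$, so that
$$1-|\tau|^2=\tfrac12(1-\operatorname{Re}z)+\tfrac14(1-|z|^2)\asymp1-\operatorname{Re}z.$$
Then the row
$$\Phi=\frac{(f_1\circ\tau,\ f_2\circ\tau)}{1-\vartheta}$$
satisfies $1+|\Phi|^2\asymp V$.

The function $a_0=(1-z)(1-\vartheta)$ is outer. We have $|1-z|^2\le2(1-\operatorname{Re}z)$, with equality on $\mathbb T$. So $a_0\Phi$ is bounded, and $1+|\Phi|^2\asymp|a_0|^{-2}$ a.e. on $\mathbb T$.

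By the Wiener–Masani theorem, choose an outer $\mathbf A$ with $\mathbf A\mathbf A^*=(I+\Phi^*\Phi)^{-1}$ on $\mathbb T$, and set $B=\Phi\mathbf A$. The entries of $B$ are in the Smirnov class, and $\mathbf A^*\mathbf A+B^*B=I$ on $\mathbb T$. Thus $|B|\le1$ on $\mathbb D$, and $1-|B|^2=|\det\mathbf A|^2\asymp|a_0|^2$ on $\mathbb T$. So $B$ satisfies (iii).

Since $a$ and $a_0$ are outer, $|a|\asymp|a_0|$ on $\mathbb D$. By (4.3), $|a(x)|^2V(x)\asymp1-x\to0$ as $x\uparrow1$. Hence (ii) fails, and so does (i). ∎

## 5. Proof of Theorem 2

### 5.1. The general criterion

By (2.8) and the description of $\mathcal H[B]$ as the range of $R^*$, the inclusion $\mathcal H[B]\subseteq\mathcal D(\mu)$ holds if and only if
$$\sup_{r<1}\|T_{\Psi_r}^*R^*\|=\sup_{r<1}\|RT_{\Psi_r}\|<\infty.$$
For $g\in H^2(\ell^2)$,
$$\|RT_{\Psi_r}g\|^2=\|\delta\Psi_rg\|^2+\sum_{j=1}^n\|\Gamma_{j,r}g\|^2,\qquad\Gamma_{j,r}g=P_-(\bar b_j\Psi_rg).$$

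The operator $g\mapsto\delta\Psi_rg$ has the same norm on $H^2(\ell^2)$ as on $L^2(\ell^2)$, since $\bigcup_k\bar z^kH^2(\ell^2)$ is dense in $L^2(\ell^2)$. Its squared norm is therefore $\operatorname{ess\,sup}_\zeta\delta(\zeta)^2V(r\zeta)$. Since $V(r\zeta)\le4V(\zeta)$ and $V(r\zeta)\to V(\zeta)$, these norms are bounded in $r$ exactly when (1.2) holds. Thus
$$\mathcal H[B]\subseteq\mathcal D(\mu)\iff\text{(1.2) holds and }\sup_{j,r}\|\Gamma_{j,r}\|<\infty.\tag{5.1}$$

We estimate the Hankel operators $\Gamma_{j,r}$ by the usual $H^1$–BMO argument. Put $F=T_{\Psi_r}^*b_j$. For $h\in H^\infty$,
$$\langle\Gamma_{j,r}g,\overline{zh}\rangle=\int_{\mathbb T}\bar b_j\,\Psi_r\,(zhg)\,dm=\langle zhg,F\rangle.\tag{5.2}$$
Let $M=\sup_w(1-|w|^2)\|Q_wF\|^2$. For $h=(1-|w|^2)^{1/2}c_w$, the right side of (5.2) equals $(1-|w|^2)^{1/2}\langle g,Q_wF\rangle$. Hence $M\le\|\Gamma_{j,r}\|^2$.

Conversely, Lemma 6(b) gives
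$$\mathcal G(|F'|^2)(w)=P[|F|^2](w)-|F(w)|^2=(1-|w|^2)\|Q_wF\|^2\le M.$$
By the Littlewood–Paley identity and Lemma 6(d), $|\langle zhg,F\rangle|\lesssim M^{1/2}\|h\|\|g\|$. So $\|\Gamma_{j,r}\|^2\asymp M$, with absolute constants.

Finally, $Q_wF=T_{\Psi_r}^*Q_wb_j$. By (2.8),
$$\sup_r\|\Gamma_{j,r}\|^2\asymp\sup_w\,(1-|w|^2)D_\mu(Q_wb_j).$$
Together with (5.1), this proves the first assertion of the theorem.

### 5.2. Necessity in (1.4)

We have already proved that (1.2) is necessary. For the sublevel condition we recall the computation of [Lu2].

Let $\beta=b(w)$, where $|\beta|<\varepsilon$ and $|w|\ge(1+\varepsilon)/2$. Let $k=(1-\bar\beta b)c_w$ be the reproducing kernel at $w$. For $x\in\mathbb D$,
$$(1-|w|^2)(Q_xk)(w)=\bar w\,k(x)-\bar\beta\,(Q_xb)(w).$$
The Schwarz–Pick lemma gives $|(Q_xb)(w)|\le|k(x)|$. Therefore
$$(1-|w|^2)^{1/2}\|Q_xk\|\ge(|w|-|\beta|)\,|k(x)|\ge\frac{(1-\varepsilon)^2}{2\,|1-\bar wx|}.$$
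Put $x=r\xi$, square, integrate against $\mu$, and let $r\to1$. By (2.7) and (2.8),
$$V(w)\lesssim(1-|w|^2)D_\mu(k)\lesssim(1-|w|^2)\|k\|_{b}^2\le1.$$
On $|w|\le(1+\varepsilon)/2$, the function $V$ is bounded in any case.

### 5.3. Sufficiency in (1.4)

Assume the two conditions in (1.4). Fix $r<1$ and write $\Psi=\Psi_r$. All constants below are independent of $r$. Since $|\Psi|^2\le4V$,
$$\delta|\Psi|\le C\ \text{ a.e. on }\mathbb T,\qquad|\Psi|\le C\ \text{ on }\{|b|<\varepsilon\}.\tag{5.3}$$
By (5.1) and (5.2), it suffices to prove
$$\Big|\int_{\mathbb T}\bar b\,\Psi H\,dm\Big|\lesssim\|h\|\|g\|,\qquad H=zhg,\tag{5.4}$$
for scalar polynomials $h$ and $\ell^2$-valued polynomials $g$.

*Step 1: a Green potential estimate.* Choose a smooth $\chi:\mathbb C\to[0,1]$ with compact support in $\{|t|<\varepsilon\}$ and with $\chi=1$ on $\{|t|\le\varepsilon/2\}$. By (5.3), the function $\chi(b)^2|\Psi|^2$ is bounded by a constant, and
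$$\Delta\big(\chi(b)^2|\Psi|^2\big)\ge\chi(b)^2|\Psi'|^2-C\chi(b)|b'||\Psi'|-C|b'|^2\ge\tfrac12\chi(b)^2|\Psi'|^2-C'|b'|^2.$$
Also $|b'|^2=\Delta|b|^2$. Two applications of Lemma 6(a) give
$$\mathcal Gq\le C,\qquad\text{where }q=|b'|^2+\chi(b)^2|\Psi'|^2.\tag{5.5}$$

*Step 2: replacing $\bar b$ by a smoothed $1/b$.* Choose a smooth function $\theta$ on $\mathbb C$ with $\theta(t)=1/t$ for $|t|\ge\varepsilon/2$. Then $|\bar t-\theta(t)|\le C(1-|t|^2)$ for $|t|\le1$. By (5.3), $|(\bar b-\theta(b))\Psi|\le C$ a.e. on $\mathbb T$. So it suffices to prove (5.4) with $\theta(b)$ in place of $\bar b$.

*Step 3: Green's formula.* The function $U=\theta(b)\Psi H$ is smooth and bounded on $\mathbb D$, and $U(0)=0$. Moreover
$$\Delta U=\theta_{t\bar t}(b)\,|b'|^2\,\Psi H+\theta_{\bar t}(b)\,\overline{b'}\,(\Psi'H+\Psi H').$$
This vanishes where $|b|>\varepsilon/2$. Elsewhere $\chi(b)=1$ and $|\Psi|\le C$. Hence $|\Delta U|\lesssim q|H|+q^{1/2}|H'|$ on $\mathbb D$.

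Apply (2.1) at $w=0$ and let $s\to1$. By (5.5) and Lemma 6(d),
$$\Big|\int_{\mathbb T}U\,dm\Big|\le\int|\Delta U|\,\lambda\,dA\lesssim\|h\|\|g\|.$$
This proves (5.4). ∎

## 6. Proofs of Theorem 4 and Corollary 5

In this section all arcs have measure at most $1/2$. If $\zeta\in I$, then $|\zeta-z_I|\le5m(I)$. Let $s=1-m(I)$, and let $J$ be either half of $I$. From (2.2) we get
$$V(z_I)\le36V(\zeta),\qquad V(z_I)\le36V(s\zeta),\qquad V(z_J)\le36V(z_I).\tag{6.1}$$

### Proof of Theorem 4

The implication (ii)⇒(i) is trivial. The other two implications pass through the condition
$$\int_I\log^+\frac{V(\zeta)}{V(z_I)}\,dm(\zeta)\le C\,m(I)\qquad\text{for all }I.\tag{6.2}$$

*(i)⇒(iii).* By Theorem 1, $V\asymp|a|^{-2}$ on $\mathbb D$, and hence a.e. on $\mathbb T$. Since $a$ is outer, $\log V\in L^1(\mathbb T)$ and $P[\log V]\le\log V+C$ on $\mathbb D$.

Put $z=z_I$ and
$$L(\zeta)=\log\frac{V(\zeta)}{V(z)}+2\log\frac{2|\zeta-z|}{1-|z|},\qquad\zeta\in\mathbb T.$$
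By (2.2), $L\ge0$. The second term is also nonnegative, so $L\ge\log^+(V/V(z))$.

The Poisson integral at $z$ of $\log|\zeta-z|=\log|1-\bar z\zeta|$ is $\log(1-|z|^2)$. Thus $P[L](z)\le C+2\log4$. On $I$, the Poisson kernel at $z$ is at least $1/(25m(I))$. This proves (6.2), and Chebyshev's inequality gives (iii).

*(iii)⇒(ii).* We first prove (6.2) by a John–Nirenberg stopping argument. We may assume $K\ge1$. Put $\Lambda=36^2K$, and select the maximal dyadic subarcs $J$ of $I$ with $V(z_J)>36KV(z_I)$. They have three properties.

* By (6.1), $V>KV(z_I)$ on each selected arc. So their total measure is at most $(1-\eta)m(I)$.
* By maximality and (6.1), $V(z_J)\le\Lambda V(z_I)$ for each selected arc.
* If $\zeta\in I$ lies in no selected arc, then $V(\zeta)\le\Lambda V(z_I)$. This is Fatou's lemma along the points $z_J$ of dyadic arcs shrinking to $\zeta$.

Repeating the selection inside each selected arc, we obtain
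$$m\{\zeta\in I:V(\zeta)>\Lambda^kV(z_I)\}\le(1-\eta)^km(I),\qquad k\ge1.$$
This gives (6.2). In particular $\log V\in L^1(\mathbb T)$.

By (2.5), (6.1) and (6.2), $YV^{-1}(1-|z|^2)\,dA$ is a Carleson measure. By (2.3) and Lemma 6(c), $\mathcal G(\Delta\log V)$ is bounded. Since $\mu(\overline{\mathbb D})/4\le V(s\zeta)\le4V(\zeta)$, dominated convergence gives $\log V(s\,\cdot)\to\log V$ in $L^1$. Lemma 6(b) now yields
$$\exp P[\log V]\asymp V\quad\text{on }\mathbb D.$$

Let $b$ be outer with $|b|^2=V/(1+V)$ on $\mathbb T$. Then $b$ is non-extreme, and $b/a$ is outer with $|b/a|^2=V$ on $\mathbb T$. Hence $1+|b/a|^2=1+\exp P[\log V]\asymp V$ on $\mathbb D$. Theorem 1 gives $\mathcal H(b)=\mathcal D(\mu)$. ∎

### Proof of Corollary 5

Let $\mu$ be a measure on $\mathbb T$, and let $\zeta\in I$ and $\gamma>0$. If $|\xi-\zeta|\ge\gamma\,m(I)$, then $|\xi-z_I|\le(1+5/\gamma)|\xi-\zeta|$. Thus
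$$\int_{|\xi-\zeta|\ge\gamma m(I)}\frac{d\mu(\xi)}{|\xi-\zeta|^2}\le(1+5/\gamma)^2\,V(z_I).\tag{6.3}$$

(a) Suppose that $E$ is porous, and let $J\subseteq I$ be as in the definition. Points in the middle third of $J$ are at distance at least $c\,m(I)$ from $E$. By (6.3), every $\mu$ supported in $E$ satisfies Theorem 4(iii).

Suppose that $E$ is not porous. For each $k\ge1$ there is an arc $I_k$ such that, when it is divided into $4^k$ equal subarcs, each of them meets $E$. Place mass $8^{-k}$ at one point of $E$ in each of these subarcs, and sum over $k$. This gives a probability measure supported in $E$. For it,
$$V(z_{I_k})\le\frac1{m(I_k)^2},\qquad V(\zeta)\ge\frac{8^{-k}}{(2\pi\,4^{-k}m(I_k))^2}=\frac{2^k}{4\pi^2m(I_k)^2}\quad(\zeta\in I_k).$$
So Theorem 4(iii) fails.

(b) Choose a finite or infinite sequence of distinct points $\zeta_1,\zeta_2,\dots$ of $E$ that is dense in $E$. Put $d_1=1$ and $d_k=\min_{j<k}|\zeta_k-\zeta_j|$ for $k\ge2$. The finite measure
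$$\mu=\sum_k16^{-k}d_k^2\,\delta_{\zeta_k}$$
has support $E$.

Fix an arc $I$ and put $\ell=m(I)$. Call an index $k$ *near* if $\operatorname{dist}(\zeta_k,I)\le\ell$. Let $k_0$ be the least near index, if there is one. Every other near index satisfies $d_k\le|\zeta_k-\zeta_{k_0}|\le9\ell$.

Remove from $I$ the points within distance $\ell/2$ of $\zeta_{k_0}$, and, for every $k$, the points within distance $2^{-k-1}\ell$ of $\zeta_k$. A disc of radius $t$ centred on $\mathbb T$ meets $\mathbb T$ in a set of measure at most $t/2$. So the remaining set has measure at least $\ell/2$.

Let $\zeta$ belong to the remaining set. By (6.3), the atom $\zeta_{k_0}$ and the atoms that are not near contribute at most $121\,V(z_I)$ to $V(\zeta)$. The other atoms contribute at most
$$\sum_{k\ge1}\frac{16^{-k}(9\ell)^2}{(2^{-k-1}\ell)^2}=108.$$
Since $V(z_I)\ge\mu(\mathbb T)/4$, Theorem 4(iii) holds with $\eta=1/2$. ∎
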